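\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\Ex}{\mathbb E^X}
\newcommand{\Ey}{\mathbb E^Y}
\newcommand{\Py}{\mathbb P^Y}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\gba}{\beta_c^{\mathrm{ann}}}
\newcommand{\gep}{\varepsilon}

\begin{document}

\title[Critical point shift for the Random Walk Pinning Model]{A short proof of the critical point shift for the\\ Random Walk Pinning Model in dimension $d=3$}
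\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Random Walk Pinning Model, a random walk $X$ on $\Z^d$ earns a reward $\beta$ at each collision with a second, frozen, walk $Y$. Berger and Toninelli proved that in the marginal dimension $d=3$ the quenched critical point of the discrete-time model is strictly larger than the annealed one. We give a short, self-contained proof of their theorem, valid for all symmetric walks with finite and non-singular covariance. It uses no coarse-graining, and the only quantity to be estimated for the size-biased disorder is a two-point function.
\end{abstract}

\maketitle

\section{Introduction}

Take two independent random walks $X$ and $Y$ on $\Z^d$. Freeze the trajectory of $Y$, and give each trajectory of $X$ the weight $e^{\beta L_N(X,Y)}$, where $L_N(X,Y)$ counts the meetings of the two walks before time $N$. This is the Random Walk Pinning Model (RWPM) of \cite{BS10,BGdH}. It has a localization transition at some value $\beta_c$, above which $X$ spends a positive fraction of its time on $Y$.

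The annealed model, in which $Y$ is averaged too, is exactly solvable, and its critical point satisfies $\gba\le\beta_c$. Equality holds for $d=1,2$ and fails for $d\ge4$ \cite{BS10,BGdH}. Dimension three is marginal for the Harris criterion. There, the strict inequality was proved by Berger and Toninelli \cite{BT} in discrete time, and independently by Birkner and Sun \cite{BS11} in continuous time. The aim of this paper is a much shorter proof of the theorem of Berger and Toninelli, under weaker assumptions.

\medskip

The proofs in \cite{BT,BS11}, like the recent treatment of marginal stable walks by Berger and Lacoin \cite{BL2}, follow a scheme developed for the disordered pinning model in \cite{DGLT,GLT10,GLT11}. One takes a fractional moment of the partition function and cuts time into blocks. In each block one penalizes environments that are rare for $Y$, but typical once the law of $Y$ is biased by the partition function. To show that they are typical, one has to control both the mean and the fluctuations of a statistic under the biased law. We keep the fractional moment and the change of measure, but we let the exponent tend to $1$ in a system of fixed size, so that only the mean matters.

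\medskip

Here is what we borrow and what we change.

\begin{itemize}
\item We group the terms of the partition function by the number $k$ of marked collisions, instead of by blocks of time. The fractional moments are then submultiplicative in $k$, which replaces the coarse-graining. Differentiating at exponent $1$ shows that it suffices for the relative entropy of $k$ biased increments to grow faster than $\log k$. This device goes back to Kahane and Peyri\`ere \cite{KP}, and was applied to directed polymers by Comets and Vargas \cite{CV}. For pinning, the analogue of the case $k=1$ is in \cite{T}. Related entropy criteria were derived in \cite{BGdH,CdH} from a quenched large deviation principle, which we do not need.

\item As in \cite{BT}, we detect the bias through the negative correlations that it creates between increments of $Y$. As in \cite{GLT10}, the coefficients of the change of measure reflect a two-point function. In a block of length $L$, the relevant correlations in \cite{BT} are of order $L^{-1/2}|j-i|^{-1/2}$, and their squares add up to order $\log L$. Our system starts at a collision, so we can use correlations of order $i^{-1/2}(j-i)^{-1/2}$. Their squares add up to order $(\log k)^2$, and the second logarithm is what makes the entropy criterion applicable. We were led to look for it by the finding of \cite{BL2} that the disorder of the RWPM has a stronger effect than that of the usual pinning model.
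\end{itemize}

As a result we need no four-point estimate, no tail bound for quadratic forms, no estimate for conditioned renewals and no local renewal theorem.

\section{Model and results}

\subsection{The random walk pinning model}

Let $X$ and $Y$ be independent discrete-time random walks on $\Z^d$, $d\ge3$, with $X_0=Y_0=0$. Their laws are $\bbP^X$ and $\Py$, and $\bbP$ is the product law. We write $\Delta_i=Y_i-Y_{i-1}$.

\begin{hyp}\label{hyp}
Each of the two walks has i.i.d.\ symmetric increments with finite second moment and non-singular covariance matrix. The two increment laws may differ.
\end{hyp}

For $N\in\N\cup\{\infty\}$ put $L_N=\sum_{n=1}^N\ind_{\{X_n=Y_n\}}$. For $\beta\ge0$, the partition function and the quenched and annealed free energies are
\[
Z^\beta_{N,Y}=\Ex\big[e^{\beta L_N}\ind_{\{X_N=Y_N\}}\big],\quad
F(\beta)=\limsup_{N\to\infty}\frac1N\log Z^\beta_{N,Y},\quad
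F^{\mathrm{ann}}(\beta)=\limsup_{N\to\infty}\frac1N\log \Ey Z^\beta_{N,Y}.
\]

\begin{definition}[Critical points]
We set
\[
\beta_c=\sup\{\beta: F(\beta)\le0\ \ \Py\text{-a.s.}\},\qquad \gba=\sup\{\beta:F^{\mathrm{ann}}(\beta)\le0\}.
\]
\end{definition}

We use upper limits in order to allow periodic walks. In the setting of \cite{BS10,BT}, these are the usual critical points.

\begin{rem}
The annealed model is the homogeneous pinning model for $X-Y$. Let
\[
G=\sum_{n\ge1}\bbP(X_n=Y_n),
\]
which lies in $(0,\infty)$ by Proposition~\ref{prop:basic} below. The walk $X-Y$ returns to $0$ with probability $G/(1+G)$. The critical point of the homogeneous model is minus the logarithm of this probability \cite[Chapter 2]{G}, that is,
\begin{equation}\label{eq:ann}
\gba=\log(1+1/G).
\end{equation}
\end{rem}

\subsection{Review of the known results}

The result that we reprove is the following.

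\begin{theorem}[\cite{BT}]\label{th:BT}
Let $d=3$. Suppose that, in addition to Assumption~\ref{hyp}, each walk is either aperiodic with sub-Gaussian increments or a simple random walk. Then $\beta_c>\gba$.
\end{theorem}

Birkner and Sun \cite{BS11} treat continuous-time walks on $\Z^3$ with a common symmetric kernel of finite variance. They also prove that the partition function without endpoint constraint stays bounded slightly above $\gba$. They point out that they lack a discrete-time version of one of their lemmas. Both \cite{BS11} and \cite{BL2} give quantitative lower bounds on $\beta_c-\gba$ for weak disorder, a question that we do not address.

\begin{rem}
For two walks with the same law, \cite{BGdH} obtains the shift in the strongly transient case (here, $d\ge5$) from a variational formula. The preprint \cite{dHO} presents an extension of that argument to all polynomial decay exponents larger than $1$ of the return probability. It rests on the quenched large deviation principle and on a monotonicity property under truncation, its equation (28), which we have not been able to confirm. The generalization announced there, to continuous time and unequal jump rates, would contradict \cite[Theorem 2.1]{BL1}.
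\end{rem}

None of these results is used below. We prove the following statement, which contains Theorem~\ref{th:BT}.

\begin{theorem}\label{th:main}
Let $d=3$ and let Assumption~\ref{hyp} hold. There exists $\beta>\gba$ such that
\begin{equation}\label{eq:main}
\Ex\big[e^{\beta L_\infty}\big]<\infty\qquad\Py\text{-almost surely.}
\end{equation}
In particular, $\beta_c>\gba$.
\end{theorem}

The last assertion follows from \eqref{eq:main} because $Z^\beta_{N,Y}\le\Ex[e^{\beta L_\infty}]$ for every $N$. A few more lines give the same theorem for $d\ge4$; see Section~\ref{sec:d4}.

\subsection{A renewal-type representation}

We use the expansion of \cite{BS10,BGdH}, and the description of the biased disorder by words from \cite{BGdH}.

\begin{definition}\
\begin{enumerate}
\item Let $z=(e^\beta-1)G$, so that $\beta>\gba$ if and only if $z>1$, by \eqref{eq:ann}.
\item With $p_n(x)=\bbP^X(X_n=x)$, let, for $m\ge1$ and $0\le s<t$,
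\[
W_m(s,t)=\sum_{s=t_0<t_1<\dots<t_m=t}\ \prod_{i=1}^m\frac{p_{t_i-t_{i-1}}(Y_{t_i}-Y_{t_{i-1}})}{G}.
\]
\item A \emph{word} is a finite sequence $(y_1,\dots,y_r)$ in $\Z^d$, of length $r\ge1$. We give it the probability
\begin{equation}\label{eq:word}
G^{-1}\,\bbP(\Delta_1=y_1,\dots,\Delta_r=y_r,\ X_r=Y_r).
\end{equation}
These numbers add up to $1$. Under the \emph{biased law} $\bP$, with expectation $\bE$, the sequence $(\Delta_i)_{i\ge1}$ is the concatenation of i.i.d.\ words with law \eqref{eq:word}.
\item Under $\bP$, let $\tau_m$ be the total length of the first $m$ words. Then $\tau=\{\tau_0=0,\tau_1,\dots\}$ is a renewal process. We put
\[
K(r)=\bP(\tau_1=r)=G^{-1}\bbP(X_r=Y_r),\qquad u(n)=\bP(n\in\tau).
\]
\end{enumerate}
\end{definition}

Expanding the product $e^{\beta L_\infty}=\prod_{n\ge1}(1+\frac zG\ind_{\{X_n=Y_n\}})$ and using the Markov property of $X$ gives
\begin{equation}\label{eq:expansion}
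\Ex\big[e^{\beta L_\infty}\big]=1+\sum_{m\ge1}z^m\sum_{n\ge1}W_m(0,n).
\end{equation}
Moreover, for every non-negative function $f$ of $\Delta_1,\dots,\Delta_k$,
\begin{equation}\label{eq:bias}
\Ey\big[W_k(0,n)\,f\big]=\bE\big[f\,\ind_{\{\tau_k=n\}}\big].
\end{equation}
Indeed, both sides vanish for $n<k$. For $n\ge k$, the term $(t_0,\dots,t_k)$ of $W_k(0,n)$ is the density, with respect to $\Py$, of the law of $(\Delta_1,\dots,\Delta_n)$ under $\bP$ restricted to $\{\tau_1=t_1,\dots,\tau_k=t_k\}$.

Throughout, $c$ and $C$ are positive constants that depend only on the two increment laws and may vary between occurrences. The following classical bounds are proved in the Appendix.

\begin{proposition}\label{prop:basic}
There is a period $\nu\in\{1,2\}$ with the following properties.
\begin{enumerate}
\item The probability $\bbP(X_r=Y_r)$ is at most $Cr^{-d/2}$ for all $r\ge1$. It is zero for $r\notin\nu\N$, and at least $cr^{-d/2}$ for all large $r\in\nu\N$.
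\item If $d=3$, then $u(n)\ge cn^{-1/2}$ for all large $n\in\nu\N$.
\end{enumerate}
\end{proposition}

\section{Main result: the dimension $d=3$}\label{sec:main}

\subsection{The fractional moment method}

For $\gamma\in(2/3,1)$ and $m\ge1$, set
\[
\rho_m=\sum_{n\ge1}\Ey\big[W_m(0,n)^\gamma\big].
\]

\begin{lemma}\label{lem:crit}
If $\rho_k<1$ for some $k\ge1$ and some $\gamma\in(2/3,1)$, then \eqref{eq:main} holds for some $\beta>\gba$.
\end{lemma}

\begin{proof}
We have
\[
W_{m+m'}(0,n)=\sum_{0<s<n}W_m(0,s)\,W_{m'}(s,n).
\]
In each term the two factors are independent, and the second has the law of $W_{m'}(0,n-s)$. The inequality $(\sum a_i)^\gamma\le\sum a_i^\gamma$ therefore gives $\rho_{m+m'}\le\rho_m\rho_{m'}$. By Jensen's inequality, $\rho_1\le\sum_nK(n)^\gamma$, which is finite because $K(n)\le Cn^{-3/2}$ and $\gamma>2/3$.

Choose $z>1$ with $z^{\gamma k}\rho_k<1$. By \eqref{eq:expansion},
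\[
\Ey\Big[\big(\Ex[e^{\beta L_\infty}]\big)^\gamma\Big]\le1+\sum_{m\ge1}z^{\gamma m}\rho_m
\le\sum_{l=0}^{k-1}(z^\gamma\rho_1)^l\sum_{j\ge0}(z^{\gamma k}\rho_k)^j<\infty.\qedhere
\]
\end{proof}

\subsection{The change of measure}

The following proposition is proved in Section~\ref{sec:core}.

\begin{proposition}\label{prop:core}
For every large $k$ there is a positive function $g$ of $\Delta_1,\dots,\Delta_k$ such that $\log g$ is bounded and
\[
\Ey[g]\le1,\qquad \bE[\log g]\ge c\,(\log k)^2 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $g$ as in the proposition and put $g_n=g/(2n^2)$, so that $\sum_n\Ey[g_n]\le1$. Let $\gamma=1/(1+\gep)$ with $0<\gep<1/6$, and note that $\gep\gamma=1-\gamma$ and $\gamma>2/3$. We apply H\"older's inequality jointly in $n$ and $Y$, and then \eqref{eq:bias}:
\begin{equation}\label{eq:holder}
\rho_k=\sum_n\Ey\Big[\big(W_k(0,n)\,g_n^{-\gep}\big)^\gamma g_n^{1-\gamma}\Big]
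\le\Big(\sum_n\Ey\big[W_k(0,n)\,g_n^{-\gep}\big]\Big)^{\gamma}
=\bE\big[e^{\gep H}\big]^\gamma,
\end{equation}
where
\[
H=\log(2\tau_k^2)-\log g .
\]
Since $K(n)\le Cn^{-3/2}$, we have $\bE[\tau_k^{1/3}]\le k\,\bE[\tau_1^{1/3}]\le Ck$. Jensen's inequality gives $\bE[\log\tau_k]\le3\log(Ck)$, and so
\[
\bE[H]\le\log2+6\log(Ck)-c\,(\log k)^2 .
\]
Fix $k$ so large that this is negative. The variable $H$ is bounded below, and $\bE[e^{H/6}]<\infty$ because $\bE[\tau_k^{1/3}]<\infty$. Hence, as $\gep\downarrow0$,
\[
\bE\big[e^{\gep H}\big]=1+\gep\,\bE[H]+o(\gep).
\]
For small $\gep$, \eqref{eq:holder} thus gives $\rho_k<1$, and Lemma~\ref{lem:crit} concludes the proof.
\end{proof}

\begin{rem}
The supremum of $\bE[\log g]$, over all $g$ with $\log g$ bounded and $\Ey[g]\le1$, is the relative entropy of the law of $(\Delta_1,\dots,\Delta_k)$ under $\bP$ with respect to its law under $\Py$. The proof compares this entropy with the cost, of order $\log k$, of specifying $\tau_k$.
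\end{rem}

\section{Proof of Proposition~\ref{prop:core}}\label{sec:core}

Let $\sigma_i\in\{-1,0,1\}$ be the sign of the first coordinate of $\Delta_i$. Under $\Py$ these variables are independent and symmetric. Under $\bP$ they are correlated, and we set
\[
\Gamma_{ij}=-\bE[\sigma_i\sigma_j],\qquad i\ne j.
\]

\begin{lemma}\label{lem:corr}
There is an integer $q\ge2$ such that $\Gamma_{ij}\ge0$ whenever $|j-i|\ge q$, and
\begin{equation}\label{eq:corr}
\Gamma_{i,i+\ell}\ge\frac{c}{\sqrt{i\,\ell}}\qquad\text{for } q\le\ell\le i/2 .
\end{equation}
\end{lemma}

Assume the lemma for the moment. Let $J=q\N\cap[1,k]$ and define
\[
S_j=\sum_{i\in J,\ i<j}\Gamma_{ij}\,\sigma_i,\qquad
g=\prod_{j\in J}\exp\Big(-\sigma_jS_j-\tfrac12S_j^2\Big).
\]
The function $g$ takes finitely many values, all positive. Under $\Py$, the variable $\sigma_j$ is independent of $(\sigma_i)_{i<j}$, and $\Ey[e^{-x\sigma_j}]\le\cosh x\le e^{x^2/2}$ for all real $x$. Integrating out the factors one at a time, from the last to the first, gives $\Ey[g]\le1$.

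Under $\bP$ we have, for $j\in J$ and with all indices running over $J\cap[1,j)$,
\[
\bE[-\sigma_jS_j]=\sum_i\Gamma_{ij}^2,\qquad
\bE[S_j^2]=\sum_i\Gamma_{ij}^2\,\bE[\sigma_i^2]-\sum_{i\ne i'}\Gamma_{ij}\Gamma_{i'j}\Gamma_{ii'}\le\sum_i\Gamma_{ij}^2 .
\]
The inequality holds because distinct points of $J$ are at distance at least $q$, so that all the $\Gamma$'s involved are non-negative. Consequently
\begin{equation}\label{eq:gain}
\bE[\log g]\ge\frac12\sum_{i,j\in J,\ i<j}\Gamma_{ij}^2 .
\end{equation}
Keep only the pairs $i=qa$, $j=q(a+h)$ with $a\le k/(2q)$ and $1\le h\le a/2$. By \eqref{eq:corr}, for large $k$,
\[
\bE[\log g]\ge c\sum_{1\le a\le k/(2q)}\frac1a\sum_{1\le h\le a/2}\frac1h\ge c\,(\log k)^2 .
\]
This proves Proposition~\ref{prop:core}.\qed

\subsection{Proof of Lemma~\ref{lem:corr}}

The correlation inside one word of length $r\ge2$ is measured by
\[
A(r)=-G^{-1}\,\bbE\big[\sigma_1\sigma_2\ind_{\{X_r=Y_r\}}\big].
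\]
Clearly $|A(r)|\le K(r)$, so $A(r)=0$ for $r\notin\nu\N$. The next bound is proved in Appendix~\ref{app:fourier}, by the same computation as the bound on $K$.

\begin{lemma}\label{lem:A}
For all large $r\in\nu\N$ we have $A(r)\ge c\,r^{-d/2-1}$.
\end{lemma}

Let $i<j$. Given $\tau$, the words are independent, and the law of each one is invariant under $(y_1,\dots,y_r)\mapsto(-y_1,\dots,-y_r)$, because $X$ and $Y$ are symmetric. Hence $\bE[\sigma_i\sigma_j\mid\tau]=0$ unless $i$ and $j$ lie in the same word.

Suppose that this word occupies the positions $s+1,\dots,t$, where $s<i<j\le t$. A word starts at position $s+1$ with probability $u(s)$, and it then has the law \eqref{eq:word}, which is invariant under permutations of the letters. This case therefore contributes $u(s)A(t-s)$ to $\Gamma_{ij}$. Summing over $s$ and $t$,
\begin{equation}\label{eq:twopoint}
\Gamma_{ij}=\sum_{s=0}^{i-1}\ \sum_{t\ge j}u(s)\,A(t-s).
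\end{equation}

By Lemma~\ref{lem:A} and Proposition~\ref{prop:basic}, we can choose $q\ge2$ such that $A(r)\ge0$ for all $r\ge q$, and
\[
A(r)\ge c\,r^{-5/2},\qquad u(r)\ge c\,r^{-1/2}\qquad\text{for all even } r\ge q .
\]
If $j-i\ge q$, every term of \eqref{eq:twopoint} is non-negative, which is the first claim. For the second, let $j=i+\ell$ with $q\le\ell\le i/2$. Keep only the even $s\in[i-\ell,i)$ and the even $t\in[j,j+\ell)$. There are at least $(\ell/3)^2$ such pairs, and they satisfy $q\le s<i$ and $q<t-s<3\ell$. Thus $\Gamma_{ij}\ge c\,\ell^2\,i^{-1/2}\ell^{-5/2}$, which is \eqref{eq:corr}.\qed

\subsection{Dimensions $d\ge4$}\label{sec:d4}

Theorem~\ref{th:main} also holds for $d\ge4$. Choose $q\ge2$ such that $A(r)\ge0$ for $r\ge q$ and $A(2q)>0$. Then Section~\ref{sec:main}, \eqref{eq:gain} and \eqref{eq:twopoint} remain valid, and only the lower bound on the right-hand side of \eqref{eq:gain} has to be redone.

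Keeping the terms $t=s+2q$ in \eqref{eq:twopoint} gives $\Gamma_{i,i+q}\ge A(2q)\sum_{s=i-q}^{i-1}u(s)$ for $i\in J$. Since now $K(n)\le Cn^{-2}$, inequality \eqref{eq:U} below yields, for large $k$,
\[
\sum_{i\in J,\ i+q\le k}\Gamma_{i,i+q}\ge A(2q)\sum_{s=0}^{k-2q}u(s)\ge\frac{c\,k}{\log k}.
\]
By the Cauchy--Schwarz inequality, the sum of the squares is at least $ck/(\log k)^2$. This is more than Proposition~\ref{prop:core} requires.

\appendix

\section{Some technical estimates}

\subsection{Proof of Proposition~\ref{prop:basic}(1) and of Lemma~\ref{lem:A}}\label{app:fourier}

Let $\varphi_X$ and $\varphi_Y$ be the characteristic functions of $X_1$ and $Y_1$, which are real. Their product $\varphi$ is the characteristic function of $Y_1-X_1$. By Assumption~\ref{hyp},
\begin{equation}\label{eq:phi}
e^{-C|\xi|^2}\le\varphi(\xi)\le e^{-c|\xi|^2}\qquad\text{for small }|\xi| .
\end{equation}
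By symmetry, $\bbE[\sigma_1e^{\mathrm i\xi\cdot\Delta_1}]=\mathrm i\psi(\xi)$, where $\psi(\xi)=\bbE[\sigma_1\sin(\xi\cdot\Delta_1)]$. Since $|\sin x-x|\le x^2$,
\begin{equation}\label{eq:psi}
\psi(\xi)=v\cdot\xi+O(|\xi|^2),\qquad v=\bbE[\sigma_1\Delta_1].
\end{equation}
Here $v\ne0$, because its first coordinate is the mean absolute value of the first coordinate of $\Delta_1$.

Let $\int$ denote integration against the uniform probability on the torus $[-\pi,\pi]^d$. From $\ind_{\{X_r=Y_r\}}=\int e^{\mathrm i\xi\cdot(Y_r-X_r)}$ and independence we get
\begin{equation}\label{eq:fourier}
\bbP(X_r=Y_r)=\int\varphi^r,\qquad
G\,A(r)=-\int(\mathrm i\psi)^2\,\varphi_Y^{r-2}\varphi_X^r=\int\psi^2\varphi_X^2\,\varphi^{r-2}.
\end{equation}

\smallskip
\emph{Upper bound.} If $|\varphi(\xi_0)|=1$, then $e^{\mathrm i\xi_0\cdot(Y_1-X_1)}=\varphi(\xi_0)$ almost surely, so $|\varphi(\xi_0+\xi)|=|\varphi(\xi)|$ for all $\xi$. By \eqref{eq:phi}, such points $\xi_0$ are isolated, hence finitely many, and a small neighborhood of each contributes at most $Cr^{-d/2}$ to $\int|\varphi|^r$. The rest of the torus contributes an exponentially small amount.

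\smallskip
\emph{The period.} If $\varphi(\xi_0)=-1$ for some $\xi_0$, then $e^{\mathrm i\xi_0\cdot(Y_r-X_r)}=(-1)^r$, so $X_r\ne Y_r$ for odd $r$. In this case we set $\nu=2$, and both integrands in \eqref{eq:fourier} are non-negative for $r\in\nu\N$. Otherwise we set $\nu=1$. Then $\varphi\ge-\theta$ for some $\theta\in(0,1)$, and both integrands are at least $-\theta^{r-2}$.

\smallskip
\emph{Lower bounds.} Let $r\in\nu\N$ be large. By the previous step, restricting the integrals \eqref{eq:fourier} to the ball $\{|\xi|\le r^{-1/2}\}$ gives lower bounds, up to an exponentially small error. On this ball, \eqref{eq:phi} and \eqref{eq:psi} give
\[
\varphi^{r-2}\ge\varphi^r\ge c,\qquad \varphi_X^2\ge\tfrac12,\qquad \psi^2\ge\tfrac12(v\cdot\xi)^2-Cr^{-2}.
\]
The two restricted integrals are therefore at least $cr^{-d/2}$ and $cr^{-d/2-1}$ respectively.\qed

\subsection{Proof of Proposition~\ref{prop:basic}(2)}

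For $x\ge1$ let $\mu(x)=\bE[\tau_1\wedge x]$. By Markov's inequality and subadditivity, $\bP(\tau_m>x)\le m\mu(x)/x$. This is at most $1/2$ for $0\le m\le x/(2\mu(x))$. Hence, for every $d\ge3$,
\begin{equation}\label{eq:U}
\sum_{0\le s\le x}u(s)=\sum_{m\ge0}\bP(\tau_m\le x)\ge\frac{x}{4\mu(x)} .
\end{equation}
If $d=3$, then $\mu(x)\le C\sqrt x$, and the right-hand side is at least $c\sqrt x$.

Let $n\in\nu\N$ be large. For $0\le s,s'\le n/4$, consider the event that $n\in\tau$ and that $s$ and $n-s'$ are consecutive points of $\tau$. These events are disjoint, since each one specifies the gap of $\tau$ that contains $n/2$. Thus
\[
u(n)\ge\sum_{0\le s,s'\le n/4}u(s)\,K(n-s-s')\,u(s')\ge c\,n^{-3/2}\Big(\sum_{0\le s\le n/4}u(s)\Big)^2\ge c\,n^{-1/2}.
\]
In the second step we used that $n-s-s'\in\nu\N\cap[n/2,n]$ whenever $u(s)u(s')\ne0$.\qed

\end{document}
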